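\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof for density dependent SDEs]{A short proof of Euler convergence
and uniqueness for density dependent stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Keywords: density dependent SDE, Euler scheme, Gaussian supersolution,
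$L^1$-contraction}}

\begin{abstract}
We give a short proof of the theorem of Hao, R\"ockner and Zhang on SDEs whose bounded
measurable drift depends on the density of the solution. An explicit supersolution
yields both the Gaussian bound and the $L^1$-compactness of the Euler scheme. A linear
uniqueness lemma then identifies the limit and compares any two solutions. The argument
gives uniqueness for every initial distribution, and it applies to the associated
nonlinear Fokker--Planck equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $b:\R_+\times\R^d\times\R\to\R^d$ be bounded and Borel, and let $\nu_0$ be a
probability measure on $\R^d$. The subject of this note is the density dependent
stochastic differential equation (DDSDE)
\begin{equation}\label{SDE}
\dif X_t=b(t,X_t,\rho_t(X_t))\,\dif t+\sqrt2\,\dif W_t,\qquad \Law(X_0)=\nu_0,
\end{equation}
in which $W$ is a Brownian motion in $\R^d$ and $\rho_t$ is the Lebesgue density of $X_t$.
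Its analytic counterpart is the nonlinear Fokker--Planck equation (FPE)
\begin{equation}\label{FPE}
\partial_t\rho_t=\Delta\rho_t-\operatorname{div}\big(b(t,\cdot,\rho_t)\rho_t\big),
\qquad \rho_t|_{t=0}=\nu_0 .
\end{equation}
By a weak solution of \eqref{FPE} we mean a jointly Borel family $(\rho_t)_{t>0}$ of
probability densities such that, for $t>0$ and $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{weak}
\la\rho_t,f\ra=\la\nu_0,f\ra
+\int_0^t\la\rho_r,\Delta f+b(r,\cdot,\rho_r)\cdot\nabla f\ra\,\dif r .
\end{equation}
For \eqref{SDE} we use the usual notion.

\begin{definition}\label{Def}
A weak solution of \eqref{SDE} is a pair $(X,W)$ of continuous adapted processes on a
filtered probability space such that
\begin{enumerate}[(i)]
\item $W$ is a Brownian motion for the filtration, and $X_0$ has law $\nu_0$;
\item $X_t$ has a density $\rho_t$ for every $t>0$, chosen Borel in $(t,x)$, and
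almost surely
\[
X_t=X_0+\int_0^tb(r,X_r,\rho_r(X_r))\,\dif r+\sqrt2\,W_t,\qquad t\ge0 .
\]
\end{enumerate}
\end{definition}

Solutions will be obtained from the Euler scheme of \cite{HRZ}. Fix $T>0$, a Brownian
motion $W$ and an independent variable $X_0$ with law $\nu_0$. For $N\in\mathbb N$ put
$h=T/N$ and $r_N=h\lfloor r/h\rfloor$, and define
\begin{equation}\label{Euler}
X^N_t=X_0+\int_0^t\beta^N_r\,\dif r+\sqrt2\,W_t,\qquad
\beta^N_r=\begin{cases}0,&r<h,\\
b\big(r_N,X^N_{r_N},\rho^N_{r_N}(X^N_{r_N})\big),&r\ge h,\end{cases}
\end{equation}
where $\rho^N_t$ is the density of $X^N_t$. This is an explicit recursion, which we run
for all $t\ge0$. The densities exist because each step adds an independent Gaussian
variable.

The following statement contains the main theorem of Hao, R\"ockner and Zhang
\cite[Theorem 1.2]{HRZ}. Here $\|\cdot\|$ is the total variation norm, which for
densities is the $L^1$-norm.

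\begin{theorem}\label{Main}
Let $b$ be bounded and Borel, and let $\nu_0$ be any probability measure on $\R^d$.

\smallskip\noindent{\bf (Existence)} Suppose that
\begin{equation}\label{Cont}
(t,u)\mapsto b(t,x,u)\ \text{ is continuous for each }x\in\R^d .
\end{equation}
Given $T>0$, there are a subsequence $(N_k)$ and a weak solution $(X,W)$ of \eqref{SDE}
such that
\begin{equation}\label{L1}
\lim_{k\to\infty}\|\rho^{N_k}_t-\rho_t\|=0\qquad\text{for every }t>0 .
\end{equation}
In particular $\E f(X^{N_k}_t)\to\E f(X_t)$ for all bounded measurable $f$. Moreover,
there are $C,\lambda\ge1$, depending only on $d$, $T$ and $\sup|b|$, with
\begin{equation}\label{Gauss}
\rho_t(y)\le Ct^{-d/2}\int_{\R^d}\e^{-\frac{|x-y|^2}{\lambda t}}\nu_0(\dif x),
\qquad t\in(0,T],\ y\in\R^d .
\end{equation}

\noindent{\bf (Uniqueness)} Suppose that for every $R>0$ there is $L_R<\infty$ with
\begin{equation}\label{Lip}
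|b(t,x,u)-b(t,x,u')|\le L_R|u-u'|,\qquad t\ge0,\ x\in\R^d,\ u,u'\in[0,R].
\end{equation}
Then weak uniqueness and strong (pathwise) uniqueness hold for \eqref{SDE}.
\end{theorem}

\begin{remark}
The hypotheses of \cite{HRZ} are stronger. There the continuity in \eqref{Cont} is
locally uniform in $x$, the constant in \eqref{Lip} is independent of $R$, and
uniqueness requires $\nu_0$ to have a density in $L^q$ for some $q>d$. The existence
proof below can be started from any subsequence. Hence, if \eqref{Cont} and \eqref{Lip}
both hold, then \eqref{L1} holds along the full sequence.
\end{remark}

The theorem carries over to the FPE.

\begin{corollary}
Let $b$ be bounded and Borel, and let $\nu_0$ be a probability measure.
\begin{enumerate}[(i)]
\item Under \eqref{Cont}, equation \eqref{FPE} has a weak solution satisfying \eqref{Gauss}.
\item Under \eqref{Lip}, it has at most one weak solution.
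\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply It\^o's formula to the process given by Theorem \ref{Main}.

(ii) Let $\rho$ be a weak solution. By a cut-off, \eqref{weak} extends to
$f(x)=\e^{\mathrm i\xi\cdot x}$. Variation of constants then gives equation \eqref{Lin}
below for this $f$, with $s=0$, $w_0=\nu_0$, $w_t=\rho_t$ and $V_t=b(t,\cdot,\rho_t)$.
Fourier inversion extends \eqref{Lin} to $f\in C_c^\infty(\R^d)$. By Lemma \ref{Linear},
the $\rho_t$ are the densities of a weak solution of \eqref{SDE}, so Theorem \ref{Main}
determines them.
\end{proof}

Barbu and R\"ockner \cite{BR18,BR20,BR21} construct solutions of such equations from the
FPE by means of the superposition principle. The proof in \cite{HRZ} starts from the
scheme (our description follows the arXiv version). It establishes the Gaussian bound of
Lemaire and Menozzi \cite{LM} by induction over the time steps, derives H\"older
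estimates in space and time, and applies the Arzel\`a--Ascoli theorem. The limit is
identified through tightness on path space, Skorokhod's representation and a
mollification of the drift. Uniqueness comes from a regularized $L^1$-estimate for the
FPE. The Euler approach has since been adapted to stable noise \cite{WH,SH}, to drifts
that also depend on the law \cite{Le}, and to graphon systems \cite{GPR}. Fixed point
arguments cover singular drifts that are Lipschitz in the density, under integrability
conditions on the initial density \cite{Wa,WWY}. For a kinetic version, including
results for general initial laws, see \cite[Section 2.4]{Pa}.

\medskip

Our proof needs no continuity estimate for the densities, no compactness on path space
and no approximation of the drift. It rests on one inequality: the law of an It\^o
process with bounded drift is at most $\e^{c\sqrt r}$ times a Gaussian smoothing of its
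law $r$ units of time earlier (Lemma \ref{Dom}). Used from time $0$, this is
\eqref{Gauss}. For small $r$ the factor is close to $1$, so the two probability measures
are close in total variation. This makes the scheme compact in $L^1$, and it shows that
two solutions with the same initial law are close at small times. The rest follows from
uniqueness for a linear equation (Lemma \ref{Linear}).

Several ingredients are known. Sharp density bounds for bounded drifts were obtained by
Qian and Zheng \cite{QZ} and by Ba\~nos and Kr\"uhner \cite{BK}, by comparison with an
extremal drift. We use instead an explicit supersolution, built on the equality case of
the Li--Yau inequality \cite{LY}. Duhamel's formula for the scheme and the final appeal
to Veretennikov's theorem are taken from \cite{HRZ}. Lemma \ref{Linear} is standard, as
is the use of linear uniqueness to identify the marginals of a nonlinear diffusion (cf.\
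\cite{JM}). Regarding the difference of two solutions as a solution of a linear equation
is a classical device for conservation laws (cf.\ \cite{Ol}), and $L^1$-contraction is
central to \cite{BR20,BR21}. The contribution of this note is the form of Lemma
\ref{Dom} and its threefold use.

\medskip

Section 2 proves the two lemmas, and Section 3 deduces Theorem \ref{Main}.

\medskip

We write $\la w,f\ra=\int f\,\dif w$ and identify an absolutely continuous measure with
its density. A family of measures $(w_t)$ is called measurable if $t\mapsto\la w_t,f\ra$
is Borel for every bounded Borel $f$.

\section{Densities of It\^o processes with bounded drift}

Let $g_a(x)=(4\pi a)^{-d/2}\e^{-|x|^2/(4a)}$ for $a>0$. Let $P_a$ denote convolution
with $g_a$, acting on functions and on measures, with $P_0$ the identity. We have
\begin{equation}\label{heat}
\nabla g_a=-\frac{x}{2a}\,g_a,\qquad
\partial_ag_a=\Delta g_a=\Big(\frac{|x|^2}{4a^2}-\frac d{2a}\Big)g_a,\qquad
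\int_{\R^d}|\nabla g_a|\le\sqrt{\frac d{2a}} .
\end{equation}
Consider an It\^o process
\begin{equation}\label{Ito}
X_t=X_0+\int_0^t\beta_r\,\dif r+\sqrt2\,W_t,\qquad |\beta|\le K,
\end{equation}
with $\beta$ progressively measurable, and put $\mu_t=\Law(X_t)$. For
$f\in C_c^\infty(\R^d)$ and $0\le s\le t$, It\^o's formula for
$r\mapsto P_{t-r}f(X_r)$ gives Duhamel's formula
\begin{equation}\label{Duh}
\la\mu_t,f\ra=\la\mu_s,P_{t-s}f\ra
+\int_s^t\E\big[\beta_r\cdot\nabla P_{t-r}f(X_r)\big]\,\dif r .
\end{equation}
The key estimate comes from running the heat semigroup on a slightly faster clock. Set
\[
\tau(r)=r+\tfrac23r^{3/2},\qquad c=d+\tfrac12K^2 .
\]

\begin{lemma}\label{Dom}
For the process \eqref{Ito} and $0\le s<t$,
\begin{equation}\label{dom}
\mu_t\le\e^{c\sqrt{t-s}}\,P_{\tau(t-s)}\mu_s
\end{equation}
as measures. Consequently $\mu_t$ has a density, and
\begin{equation}\label{close}
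\|\mu_t-P_{\tau(t-s)}\mu_s\|\le2\big(\e^{c\sqrt{t-s}}-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $r>0$ and $a=\tau(r)\ge r$. Apply $Kz\le\sqrt r\,z^2+K^2/(4\sqrt r)$ to
$z=|x|/(2a)$. By \eqref{heat},
\[
K|\nabla g_a|\le\sqrt r\Big(\Delta g_a+\frac d{2a}g_a\Big)+\frac{K^2}{4\sqrt r}\,g_a
\le\sqrt r\,\Delta g_a+\frac c{2\sqrt r}\,g_a .
\]
Take $0\le f\in C_c^\infty(\R^d)$ and put $\Phi_r=\e^{c\sqrt r}P_{\tau(r)}f$. Convolving
the last inequality with $f$ and using $\tau'(r)=1+\sqrt r$, we obtain
\[
\Delta\Phi_r+K|\nabla\Phi_r|\le(1+\sqrt r)\Delta\Phi_r+\frac c{2\sqrt r}\,\Phi_r
=\partial_r\Phi_r .
\]
By It\^o's formula, $v\mapsto\E\,\Phi_{t-v}(X_v)$ is therefore nonincreasing on $[s,t)$.
It is continuous on $[s,t]$ and $\Phi_0=f$. Hence
$\la\mu_t,f\ra\le\la\mu_s,\Phi_{t-s}\ra$, which is \eqref{dom}.

Finally, if probability densities satisfy $p\le Aq$ with $A\ge1$, then
$\|p-q\|=2\int(p-q)^+\le2(A-1)$. This gives \eqref{close}.
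\end{proof}

\begin{remark}\label{Version}
For a measurable family $(\mu_t)_{t>0}$ of absolutely continuous probability measures,
we always use the densities $\rho_t(y)=\limsup_nP_{1/n}\mu_t(y)$. They are Borel in
$(t,y)$, and an inequality $\mu_t\le AP_a\nu$ between finite measures gives
$\rho_t\le AP_a\nu$ at every point. The choice of version does not affect \eqref{SDE} or
\eqref{Euler}, since densities are evaluated there only at random variables with
absolutely continuous laws.
\end{remark}

We turn to drifts that do not depend on the law. Let $V:\R_+\times\R^d\to\R^d$ be bounded
and Borel, let $s\ge0$, and consider
\begin{equation}\label{LSDE}
\dif Y_t=V_t(Y_t)\,\dif t+\sqrt2\,\dif W_t,\qquad t\ge s .
\end{equation}
We quote two classical facts about this equation.
\begin{enumerate}
\item[(G)] For every law of $Y_s$, equation \eqref{LSDE} has a weak solution, which is
unique in law. This follows from Girsanov's theorem \cite[Section 5.3.B]{KS}.
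\item[(V)] Pathwise uniqueness holds for \eqref{LSDE} (Veretennikov \cite{Ve}).
\end{enumerate}
Fact (V) is needed only in the last sentence of Section 3. By \eqref{Duh}, the laws
$w_t=\Law(Y_t)$ satisfy
\begin{equation}\label{Lin}
\la w_t,f\ra=\la w_s,P_{t-s}f\ra+\int_s^t\la w_r,V_r\cdot\nabla P_{t-r}f\ra\,\dif r,
\qquad f\in C_c^\infty(\R^d).
\end{equation}

\begin{lemma}\label{Linear}
Let $(w_t)_{t\in[s,S]}$ be a measurable family of signed measures with
$\sup_t\|w_t\|<\infty$ that satisfies \eqref{Lin} for all $t\in[s,S]$.
\begin{enumerate}[(i)]
\item If $w_s$ is a probability measure and $Y$ solves \eqref{LSDE} with
$\Law(Y_s)=w_s$, then $w_t=\Law(Y_t)$ for all $t\in[s,S]$.
\item In general, $\|w_t\|\le\|w_s\|$ for all $t\in[s,S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $w_s=0$. For $\gamma>0$ let $m=\sup_t\e^{-\gamma t}\|w_t\|$. Taking
the supremum over $|f|\le1$ in \eqref{Lin} and using \eqref{heat}, we get
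\[
m\le m\sup|V|\int_0^\infty\sqrt{\frac d{2r}}\,\e^{-\gamma r}\,\dif r
=m\sup|V|\sqrt{\frac{\pi d}{2\gamma}} .
\]
For large $\gamma$ this forces $m=0$. By linearity, a solution is thus determined by
$w_s$, which proves (i).

For (ii), write $w_s=a^+\nu^+-a^-\nu^-$ with probability measures $\nu^\pm$ and numbers
$a^\pm\ge0$ such that $a^++a^-=\|w_s\|$. By (G), there are solutions $Y^\pm$ of
\eqref{LSDE} started from $\nu^\pm$. The uniqueness just proved gives
$w_t=a^+\Law(Y^+_t)-a^-\Law(Y^-_t)$, so $\|w_t\|\le a^++a^-$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Put $K=\sup|b|$. The schemes $X^N$ and all weak solutions of \eqref{SDE} are of the form
\eqref{Ito}, so \eqref{Duh} and Lemma \ref{Dom} apply to them with the same constants.

\begin{proof}[Proof of Theorem \ref{Main}]
{\bf (Existence)} {\it Step 1: convergence of the densities.}
Let $\mu^N_t=\Law(X^N_t)$. Since $|X^N_s|\le|X_0|+Ks+\sqrt2|W_s|$, the sequence
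$(\mu^N_s)_N$ is tight for each $s$. By a diagonal argument we pass to a subsequence,
still indexed by $N$, along which $\mu^N_s$ converges weakly to a probability measure
$\eta_s$ for every rational $s\ge0$.

Fix $t>0$, any sequence of times $t^N\to t$, and a rational $s\in[0,t)$. Since
$g_{\tau(t^N-s)}\to g_{\tau(t-s)}$ uniformly, the probability densities
$P_{\tau(t^N-s)}\mu^N_s$ converge pointwise to the probability density
$P_{\tau(t-s)}\eta_s$. By Scheff\'e's lemma they converge in $L^1$. Hence \eqref{close}
gives
\[
\limsup_{N\to\infty}\big\|\rho^N_{t^N}-P_{\tau(t-s)}\eta_s\big\|
\le2\big(\e^{c\sqrt{t-s}}-1\big).
\]
The right side tends to $0$ as $s\uparrow t$. So $(\rho^N_{t^N})$ is a Cauchy sequence in
$L^1$. Its limit equals $\lim_{s\uparrow t}P_{\tau(t-s)}\eta_s$ and therefore does not
depend on $(t^N)$. We have found probability densities $\rho_t$ such that
\begin{equation}\label{conv}
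\|\rho^N_{t^N}-\rho_t\|\to0\qquad\text{whenever }t^N\to t>0 .
\end{equation}
The family $(\rho_t)$ is measurable, as a limit of measurable families, and we take the
version of Remark \ref{Version}. Letting $N\to\infty$ in \eqref{dom} with $s=0$ gives
$\rho_t\le\e^{c\sqrt t}P_{\tau(t)}\nu_0$. Since $t\le\tau(t)\le(1+\sqrt T)t$ for
$t\le T$, this proves \eqref{Gauss} with $C=\e^{c\sqrt T}$ and $\lambda=4(1+\sqrt T)$.

\smallskip
{\it Step 2: identification of the limit.}
Put $B_r(x)=b(r,x,\rho_r(x))$ for $r>0$, and $B_0=0$. Fix $0<r<t$ and
$f\in C_c^\infty(\R^d)$. The function $\psi=\nabla P_{t-r}f$ is bounded and Lipschitz,
and $X^N_r-X^N_{r_N}\to0$ almost surely. Therefore, as $N\to\infty$,
\begin{align*}
\E\big[\beta^N_r\cdot\psi(X^N_r)\big]
&=\E\big[\beta^N_r\cdot\psi(X^N_{r_N})\big]+o(1)\\
&=\int_{\R^d}b\big(r_N,x,\rho^N_{r_N}(x)\big)\cdot\psi(x)\,\rho^N_{r_N}(x)\,\dif x+o(1)
\ \longrightarrow\ \la\rho_r,B_r\cdot\psi\ra .
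\end{align*}
For the last step, \eqref{conv} lets us replace the factor $\rho^N_{r_N}$ by $\rho_r$.
It also shows that every subsequence has a further one along which
$\rho^N_{r_N}\to\rho_r$ almost everywhere, so \eqref{Cont} and dominated convergence apply.

These expectations are bounded by $K\sup|\nabla f|$, so we may pass to the limit in
\eqref{Duh} for $X^N$:
\[
\la\rho_t,f\ra=\la\nu_0,P_tf\ra+\int_0^t\la\rho_r,B_r\cdot\nabla P_{t-r}f\ra\,\dif r .
\]
This is \eqref{Lin} with $s=0$, $w_0=\nu_0$ and $V=B$. By (G), the equation
$\dif X_t=B_t(X_t)\,\dif t+\sqrt2\,\dif W_t$ has a weak solution with initial law $\nu_0$.
By Lemma \ref{Linear}(i), $X_t$ has density $\rho_t$ for every $t>0$. Thus $X$ solves
\eqref{SDE}, and \eqref{L1} is contained in \eqref{conv}.

\medskip\noindent
{\bf (Uniqueness)} Let $X$ and $\bar X$ be weak solutions with initial law $\nu_0$,
possibly on different spaces, and let $\rho$ and $\bar\rho$ be their densities. Fix
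$0<s<t$. By \eqref{dom}, both $\rho_r$ and $\bar\rho_r$ are bounded by
$R=\e^{c\sqrt t}(4\pi s)^{-d/2}$ for $r\in[s,t]$. For such $r$, at the points where
$\rho_r\ne\bar\rho_r$, define
\[
V_r=\frac{b(r,\cdot,\rho_r)\rho_r-b(r,\cdot,\bar\rho_r)\bar\rho_r}{\rho_r-\bar\rho_r}
=b(r,\cdot,\rho_r)
+\bar\rho_r\,\frac{b(r,\cdot,\rho_r)-b(r,\cdot,\bar\rho_r)}{\rho_r-\bar\rho_r},
\]
and put $V=0$ elsewhere. By \eqref{Lip}, $|V|\le K+RL_R$. Subtracting the formulas
\eqref{Duh} for $X$ and $\bar X$ shows that $w=\rho-\bar\rho$ satisfies \eqref{Lin} on
$[s,t]$ with this $V$. Lemma \ref{Linear}(ii) and \eqref{close} now give
\[
\|\rho_t-\bar\rho_t\|\le\|\rho_s-\bar\rho_s\|
\le\|\rho_s-P_{\tau(s)}\nu_0\|+\|\bar\rho_s-P_{\tau(s)}\nu_0\|
\le4\big(\e^{c\sqrt s}-1\big).
\]
The bound on $V$ does not enter this estimate, so we may let $s\downarrow0$. We conclude
that $\rho_t=\bar\rho_t$ for all $t>0$.

Hence $X$ and $\bar X$ solve the same equation \eqref{LSDE} from time $0$, with the
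bounded Borel drift $b(t,x,\rho_t(x))$. By (G) they have the same law. If they are
defined on one space with the same Brownian motion and the same initial value, then they
are indistinguishable by (V).
\end{proof}

\end{document}
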